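\documentclass[11pt,a4paper]{article}
\usepackage[a4paper,width=160mm,top=25mm,bottom=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\parskip\medskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{main}[theorem]{Main Result}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\K}{\mathbb{K}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Nm}{\mathsf{N}}
\newcommand{\Tr}{\mathsf{T}}
\newcommand{\PG}{\mathsf{PG}}
\newcommand{\CD}{\mathsf{CD}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}

\title{Hjelmslevean Veronese sets as graphs of quadratic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the classification of Hjelmslevean Veronese sets by De Schepper and Van Maldeghem. One affine chart yields the coordinatising algebra and the Veronese map, for Moufang planes and Hjelmslev planes simultaneously. Over $\F_3$ and $\F_4$ the original statement needs a correction: we give counterexamples, and a necessary and sufficient condition for its conclusion.
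\end{abstract}

\section{Introduction}

Mazzocca and Melone \cite{MM} recognised the quadric Veronese varieties over finite fields of odd order from the way their conics intersect. Their axioms were adapted to planes over $2$-dimensional algebras by Schillewaert and Van Maldeghem \cite{SV}, and to planes over quadratic alternative division algebras by Krauss, Schillewaert and Van Maldeghem \cite{KSV}; see also \cite{DSV}. Each of these results uses an axiom bounding the tangent spaces. In \cite{DV}, De Schepper and Van Maldeghem consider cones over ovoids of any dimension, and replace that axiom by the demand that any two cones meet. Their theorem is our subject.

\subsection{The main result}

Informally, it says the following.
\begin{quote}\it
Suppose a point set carries a family of ovoidal cones, with vertices removed, such that any two points lie on one of them, any two of them meet, and their spans meet only inside the cones. Then, apart from a common vertex, it is the Veronese representation of the plane over a quadratic alternative division algebra, or over the dual numbers of an associative one.
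\end{quote}
This is stated in \cite[Main Result 4.1]{DV} for every field $\K$ with $|\K|>2$. We prove it, in arbitrary dimension and characteristic, for $|\K|\geq5$, and for all $|\K|>2$ when there is only one vertex. \textbf{In the remaining case, that of several vertices over $\F_3$ or $\F_4$, the statement is false.} There we show that its conclusion is equivalent to a condition (T) on tangent spaces. So our proof covers every set for which the conclusion is true.

\subsection{Motivation and earlier work}

The only earlier proof that we know is the one in \cite{DV}. It reduces the case of one vertex to the main theorem of \cite{KSV}. For several vertices it uses that case, together with scrolls, regular spreads and a duality, to prove projective uniqueness. It then checks that the algebraic models satisfy the axioms.

We need none of these steps. The points far from one cone form the graph of a map $q$ on a vector space. Each component of $q$ is affine along two complementary subspaces, so $q$ is quadratic. The mixed term of $q$ is the multiplication of the algebra, and the graph is the affine part of the Veronese representation. From the literature we use only classical facts on quadratic alternative algebras.

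Several ideas are borrowed. Section~\ref{basic} condenses \cite[Section 6]{DV}. Projection from the span of a cone is used in \cite{SV,DV}; our Proposition~\ref{chart} and Lemma~\ref{affine} adapt \cite[Lemmas 7.1 and 7.2]{DV}. The description of lines as cosets goes back to Andr\'e \cite{An}, and the device that produces an identity element to Kaplansky \cite{Ka}. Recovering a composition algebra from second-order terms is familiar for complex Severi varieties \cite{La}. For testing the degree of a function along lines, see \cite{FS}. Our counterexamples use the failure of that test over small fields, known from lifted codes \cite{GKS}, where $s^2t^2$ over $\F_4$ is a standard example.

\subsection{Structure of the paper}

\textbf{Sections~\ref{sets} and~\ref{algebras}} introduce the geometries and the algebras, and \textbf{Section~\ref{results}} states the results. The classification is proved in \textbf{Sections~\ref{basic} to~\ref{coord}}, with two elementary lemmas deferred to an appendix. \textbf{Section~\ref{small}} deals with the exceptions over $\F_3$ and $\F_4$.

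\section{Hjelmslevean Veronese sets}\label{sets}

Let $\K$ be a commutative field with $|\K|>2$, and let $E$ be the vector space underlying $\PG(N,\K)$. We use one letter for a projective subspace and its vector space, and for a non-zero vector and the point it spans. We write $\dim$ for projective dimension and $\dim_\K$ for vector dimension. All dimensions may be infinite.

An \emph{ovoid} of $\PG(d+1,\K)$, $d\geq1$, is a spanning set without three collinear points such that, for each of its points $x$, the lines meeting it only in $x$ fill a hyperplane, the \emph{tangent hyperplane}. Let $V\subseteq\xi$ be subspaces with $\dim V=v\geq-1$ and $\dim\xi/V=d+1$. A \emph{$(d,v)$-tube} in $\xi$ with \emph{vertex} $V$ is the preimage in $\xi\setminus V$ of an ovoid of $\xi/V$, its \emph{base}. The \emph{generator} of a point $x$ of the tube is $x+V$, and $T_x(\xi)$ is the preimage of the tangent hyperplane at the image of $x$. Thus:
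\begin{itemize}
\item[(S)] $T_x(\xi)$ meets the tube in the generator of $x$. Each line of $\xi$ through $x$ and not in $T_x(\xi)$ contains exactly one further point of the tube.
\end{itemize}

\begin{defi}[\cite{DV}]
Let $X$ span $\PG(N,\K)$, and let $\Xi$ be a family of proper subspaces, called \emph{members}. Suppose that, for each $\xi\in\Xi$, the set $X(\xi)=X\cap\xi$ is a $(d,v)$-tube in $\xi$, with vertex $V_\xi$. Then $(X,\Xi)$ is a \emph{Hjelmslevean Veronese set of type $(d,v)$} if:
\begin{itemize}
\item[(H1)] every pair of points of $X$ is contained in a member;
\item[(H2$^*$)] for distinct members $\xi,\eta$, the subspace $\xi\cap\eta$ meets $X$ and lies in $X(\xi)\cup V_\xi$.
\end{itemize}
\end{defi}

\section{The algebras and their Veronese representations}\label{algebras}

\subsection{Quadratic alternative algebras}

Let $\A$ be a unital $\K$-algebra with a quadratic form $\Nm$ such that $\Nm(1)=1$. Put $\Nm(x,y)=\Nm(x+y)-\Nm(x)-\Nm(y)$, $\Tr(x)=\Nm(x,1)$ and $\bar x=\Tr(x)-x$. Then $\A$ is \emph{quadratic alternative}, with norm $\Nm$, precisely when
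\begin{equation}\label{alt}
x(\bar xy)=\Nm(x)y=(y\bar x)x\qquad\text{for all }x,y\in\A.
\end{equation}
The following identities then hold, also for degenerate $\Nm$ \cite{Mc}:
\[\Nm(xy)=\Nm(x)\Nm(y),\quad \Nm(xy,z)=\Nm(x,z\bar y),\quad \Nm(x,y)=x\bar y+y\bar x,\quad\overline{xy}=\bar y\bar x.\]
By Artin's theorem, any two elements generate an associative subalgebra. We put $R=\{x\in\A\mid\Nm(x)=0\}$, so $\A$ is a division algebra if and only if $R=0$.

\begin{fact}[\cite{Ka}]\label{hurwitz}
A quadratic alternative division algebra over $\K$ is $\K$, a separable quadratic extension, a quaternion algebra, a (non-associative) octonion algebra or, in characteristic $2$, an extension field all of whose squares lie in $\K$.
\end{fact}

For a quadratic associative division algebra $\B$, the \emph{dual numbers} $\CD(\B,0)=\B\oplus t\B$ have norm $\Nm(a+tb)=\Nm(a)$ and multiplication rules
\[a(tb)=t(\bar ab),\qquad(tb)a=t(ab),\qquad(ta)(tb)=0\qquad(a,b\in\B).\]

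\begin{lemma}\label{dual}
Let $\A$ be quadratic alternative with $R\neq0$. Suppose that $\Nm(a+r)=\Nm(a)$ for all $a\in\A$ and $r\in R$, and that $s\in\A r$ or $r\in\A s$ for all $r,s\in R$. Then $\A\cong\CD(\B,0)$ for a quadratic associative division algebra $\B$.
\end{lemma}

\begin{proof}
The set $R$ is an ideal orthogonal to $\A$, and $\A/R$ is a quadratic alternative division algebra. For $r,s\in R$ we have $\bar r=-r$ and $rs=-sr$. If $s=ar$, then $sr=0$ by \eqref{alt}. Hence $RR=0$. Fix $t\in R\setminus\{0\}$. If $t=as$ with $s\in R$, then $a\notin R$ and $s=\Nm(a)^{-1}\bar at$. Hence $R=\A t$.

Taking $x=a+r$ in \eqref{alt} gives $a(rb)=r(\bar ab)$ for $a,b\in\A$ and $r\in R$. In particular $ar=r\bar a$, so $R=t\A$ and $(rb)a=\bar a(rb)=r(ab)$. It follows that $t((ab)c)=((tc)b)a=t(a(bc))$. By \eqref{alt}, $tx=0$ forces $x\in R$. So $\A/R$ is associative.

It now suffices to find a unital subalgebra $\B$ complementary to $R$, since then $R=t\B$ and the required rules hold. We apply Fact~\ref{hurwitz} to $\A/R$. If it has dimension at most $2$, take $\B=\K+\K a$, where $a$ lifts a generator.

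If $\A/R$ is a quaternion algebra, lift a separable quadratic subfield to $C=\K+\K a$. Then $\A=C\oplus C^\perp$, and we pick $j\in C^\perp\setminus R$. As $j^2\in\K$ and $aj=j\bar a$, Artin's theorem shows that $\B=C+Cj$ is a subalgebra. It maps bijectively onto $\A/R$.

In the inseparable case $\Tr=0$, so $\bar x=x$ and $\A$ is commutative. Linearising \eqref{alt} gives $x(yz)=y(xz)$, so $\A$ is associative. By Zorn's lemma there is a maximal subfield $\B\supseteq\K$. For $a\notin\B+R$, the subalgebra $\B+\B a$ would meet $R$ trivially and so be a larger subfield. Hence $\A=\B\oplus R$.
\end{proof}

\subsection{The Veronese representations}

Let $\A$ be a quadratic alternative division algebra or an algebra $\CD(\B,0)$. As in \cite{DV}, the plane over $\A$ has points
\[(x,y,1),\qquad(1,y,z)\ \text{ with }z\in R,\qquad(x,1,z)\ \text{ with }x,z\in R,\]
and lines
\[y=ax+cz,\qquad x=by+cz\ \text{ with }b\in R,\qquad z=ax+by\ \text{ with }a,b\in R.\]
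Unrestricted letters range over $\A$. The \emph{Veronese representation} $\cV_2(\K,\A)$ consists of the images of the points under
\[\rho(x,y,z)=(\Nm(x),\Nm(y),\Nm(z);\,y\bar z,\,z\bar x,\,x\bar y)\in\K^3\oplus\A^3,\]
together with the spans $\langle\rho(L)\rangle$ of the images of the lines $L$.

For any $a,b\in\A$, put $P=\rho(1,0,a)$, $P'=\rho(0,1,b)$ and $\lambda(s)=(0,0,\Nm(as,b);\overline{as},b\bar s,s)$. The map $\lambda$ is linear, and the identities above give
\begin{equation}\label{line}
\rho(x,y,ax+by)=\Nm(x)P+\lambda(x\bar y)+\Nm(y)P'\qquad\text{if }x=1\text{ or }y=1.
\end{equation}
Permuting $x,y,z$ changes $\rho$ by a linear map, so there is such a formula for each kind of line.

\section{Main results}\label{results}

\subsection{The precise statements}

The following condition is void if there is only one vertex.
\begin{itemize}
\item[(T)] If $\xi,\eta,\zeta$ are members through $x\in X$ and $V_\xi\neq V_\eta$, then $T_x(\zeta)\subseteq T_x(\xi)+T_x(\eta)$.
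\end{itemize}

\begin{main}\label{mainA}
Let $(X,\Xi)$ be a Hjelmslevean Veronese set of type $(d,v)$ in $\PG(N,\K)$, $|\K|>2$. If $|\K|\in\{3,4\}$, assume \emph{(T)}. Let $U$ be the intersection of all vertices and $F$ any complement of $U$. Then $(X,\Xi)$ is the cone with vertex $U$ (removed) over the structure induced in $F$. Moreover, there is a quadratic alternative division algebra $\B$ with $\dim_\K\B=d$ such that one of the following holds.
\begin{itemize}
\item[$(i)$] The only vertex is $U$, the structure in $F$ is projectively equivalent to $\cV_2(\K,\B)$, and $N=3d+v+3$.
\item[$(ii)$] The algebra $\B$ is associative and the structure in $F$ is projectively equivalent to $\cV_2(\K,\CD(\B,0))$. Distinct vertices meet exactly in $U$, which has codimension $d$ in each, and $\dim F=6d+2$.
\end{itemize}
The base of every tube is a quadric, and $d$ is a power of $2$ or infinite, with $d\leq8$ if $\operatorname{char}\K\neq2$.
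\end{main}

\begin{main}\label{mainB}
Let $|\K|\in\{3,4\}$. For a Hjelmslevean Veronese set with several vertices, the projective equivalence in $(ii)$ holds if and only if \emph{(T)} does; the other assertions hold regardless. For $d=1$ and $d=2$ there are sets of type $(d,d-1)$ for which the equivalence fails.
\end{main}

\subsection{A note on the statements}

The formulas $N=3d+v+1$ and $d=2\dim_\K\B$ in \cite[Main Result 4.1]{DV} are slips. The values above are those of the models, and agree with \cite[Corollary 4.2 and Main Result 4.3]{DV}. We do not treat the separate result of \cite{DV} on $\F_2$, and we do not list all sets violating (T).

In the proof of Main Result~\ref{mainA}, the hypothesis that $|\K|\geq5$ or (T) holds enters only through Proposition~\ref{parallel}.

\section{Basic properties}\label{basic}

Let $(X,\Xi)$ be a Hjelmslevean Veronese set and $Y$ the union of its vertices. No vertex meets $X$, so (H2$^*$) gives $\eta\cap Y=V_\eta$ for each member $\eta$. By (H1), the line through two points of $X$ either has no further point in $X\cup Y$, or has one point in $Y$ and all others in $X$. In the second case it is \emph{singular}. Points $x,x'\in X$ are \emph{neighbours}, written $x\sim x'$, if they are equal or span a singular line. Inside a member, this means that they have the same generator.

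By (H2$^*$), a point outside $X\cup Y$ lies in at most one member. This has two consequences:
\begin{itemize}
\item[(Q)] If $x\not\sim x'$, a unique member $[x,x']$ contains both. It contains any two points of $X$ whose join passes through a third point of the line $xx'$.
\item[(I)] Distinct members $\eta,\zeta$ through $x\in X$ meet in $\K x+(V_\eta\cap V_\zeta)$.
\end{itemize}

\begin{lemma}\label{neighbours}
The relation $\sim$ is an equivalence. The class of $x$ is $x+Y_x$, for a subspace $Y_x\subseteq Y$ depending only on the class. If $x\not\sim x'$, then $Y_x\cap Y_{x'}=V_{[x,x']}$.
\end{lemma}

\begin{proof}
Write two further neighbours of $x$ as $x+y$ and $x+y'$, with $y,y'\in Y$, and suppose they are not neighbours. For a scalar $\gamma\neq0,1$, the join of $x+\gamma y$ and $x+\gamma y'$ contains $y-y'$. By (Q), the member $[x+y,x+y']$ then contains $x,y,y'$. So $y,y'$ lie in its vertex and $x+y\sim x+y'$, a contradiction.

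Lemma~\ref{affine} now shows that each class is the complement of a hyperplane $Y_x\subseteq Y$ in its span. Clearly $V_\eta\subseteq Y_x$ for $x\in X(\eta)$. Conversely, let $x\not\sim x'$ and $y\in Y_x\cap Y_{x'}$. The points $x+y$ and $x'-y$ of $X$ have sum $x+x'$, so $y\in[x,x']\cap Y$ by (Q).
\end{proof}

In particular $U=\bigcap_{x\in X}Y_x$. A point of $X$ is \emph{far} from a member if it has no neighbour in it.

\begin{lemma}\label{vertices}
Let $\xi,\eta$ be members. If $o$ is far from $\xi$, then $Y_o\cap V_\xi=U$. If two non-neighbouring points of $X(\eta)$ both have neighbours in $\xi$, then $V_\eta=V_\xi$. Hence distinct vertices meet in $U$.
\end{lemma}

\begin{proof}
Let $x\in X$. A member through $o$ and $x$ contains a point $p\in X(\xi)$, and $p\not\sim o$. So $Y_o\cap V_\xi\subseteq Y_o\cap Y_p=V_{[o,p]}\subseteq Y_x$, which proves the first assertion. The second is immediate from Lemma~\ref{neighbours}. So if $V_\eta\neq V_\xi$, then $\eta$ has a point $o$ far from $\xi$, and $V_\eta\cap V_\xi\subseteq Y_o\cap V_\xi=U$.
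\end{proof}

Every member contains $U$, and $X+U=X$. So $(X,\Xi)$ is a cone over the structure in $F\cong E/U$. That structure inherits (H1), (H2$^*$) and, if assumed, (T). We shall not use that the vertices have equal dimension. Hence \textbf{we may assume that $U=0$}.

\section{The affine chart}\label{affinechart}

\subsection{Projection from a member}\label{projection}

Fix a member $\xi$ with vertex $V$, chosen so that $V\neq0$ unless $Y=0$. Let $X_0$ be the set of points far from $\xi$. It is non-empty: if $Y=0$ it is $X\setminus\xi$, and otherwise $X_0=\emptyset$ would give $V\subseteq\bigcap Y_x=0$. A member is \emph{affine} if it meets $X_0$. By Lemma~\ref{vertices}, the other members have vertex $V$.

\begin{lemma}\label{meet}
Let $\eta,\zeta$ be affine members.
\begin{itemize}
\item[$(i)$] We have $V_\eta\cap V=0$, the intersection $\eta\cap\xi$ is a single point $p_\eta$, and $X(\eta)\setminus X_0=p_\eta+V_\eta$.
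\item[$(ii)$] If $p_\eta\not\sim p_\zeta$, then $\eta\cap\zeta$ is a single point, which lies in $X_0$.
\end{itemize}
\end{lemma}

\begin{proof}
$(i)$ The first two claims follow from Lemma~\ref{vertices} and (I). The third is clear if $Y=0$. Otherwise $V_\eta\neq V$, and it follows from Lemma~\ref{vertices}.

$(ii)$ A common point $x\in X$ cannot neighbour both $p_\eta$ and $p_\zeta$, so $x\in X_0$. Now $V_\eta\cap V_\zeta\subseteq Y_x\cap Y_{p_\eta}\cap Y_{p_\zeta}=Y_x\cap V=0$, and (I) applies.
\end{proof}

A map is \emph{affine modulo $p$} if it becomes affine on passing to the quotient by $\K p$.

\begin{prop}\label{chart}
Fix $o\in X_0$. There are a decomposition $E=\K o\oplus W\oplus\xi$ and a map $q\colon W\to\xi$ such that
\[X_0=\{o+w+q(w)\mid w\in W\}.\]
For an affine member $\eta$, the set $X_0\cap\eta$ corresponds to a coset of $D_\eta=W\cap(T_{p_\eta}(\eta)+\xi)$, on which $q$ is affine modulo $p_\eta$.
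\end{prop}

\begin{proof}
Let $\pi\colon E\to E/\xi$ be the projection. For an affine member $\eta$, Lemma~\ref{meet} and (S) show that $\pi$ maps $X_0\cap\eta$ bijectively onto the points of $\pi(\eta)$ outside the hyperplane $\pi(T_{p_\eta}(\eta))$. By (H1), $\pi$ is therefore injective on $X_0$.

Let $\ell$ be a line through two points of $\pi(X_0)$, and $\eta$ a member through their preimages. All points of $\ell$ except one, say $m$, come from $X_0\cap\eta$. Suppose that $m\in\pi(X_0)$. Joining its preimage to that of another point of $\ell$ gives a member $\zeta$ such that all points of $\ell$ except one, $m'\neq m$, come from $X_0\cap\zeta$. As $\ell$ has at least four points, $\eta\cap\zeta$ contains two points of $X_0$ over $\ell$. By (I), their join meets $V_\eta\cap V_\zeta$. That point of intersection projects to both $m$ and $m'$, a contradiction.

The affine members cover $X$, so $\pi(X_0)$ spans $E/\xi$. By Lemma~\ref{affine} it is the complement of a hyperplane, which we write as $(W\oplus\xi)/\xi$. This gives $q$. The hyperplane meets $\pi(\eta)$ in $\pi(T_{p_\eta}(\eta))$, which gives the coset. Finally, the inverse of the isomorphism $\eta/\K p_\eta\to\pi(\eta)$ is linear, so $q$ is affine modulo $p_\eta$ on this coset.
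\end{proof}

\subsection{Parallel lines}

We identify $X_0$ with the affine space $W$. By (H1), each line $\ell=w+\K u$ of $W$ lies in an affine member $\eta$. Call $\ell$ \emph{straight} if $q$ is affine on it, and \emph{curved} otherwise. It is straight exactly when its points lie on a singular line of $E$, that is, when $\pi(u)\in\pi(V_\eta)$. So, within $\eta$, straightness depends only on the direction. The curved directions form the complement of a proper subspace of $D_\eta$, and hence span $D_\eta$. By (Q), a curved line lies in only one member.

\begin{lemma}\label{weak}
If $\eta$ contains a curved line $\ell$ and $\zeta$ contains a line parallel to $\ell$, then $p_\eta\sim p_\zeta$.
\end{lemma}

\begin{proof}
Otherwise $\eta\cap\zeta$ is a single point of $X_0$, by Lemma~\ref{meet}. But the parallel to $\ell$ through that point lies in both members.
\end{proof}

A map has \emph{degree at most $2$} if it is the sum of a constant, a linear map and a quadratic map. Here $Q$ is \emph{quadratic} if $Q(\gamma w)=\gamma^2Q(w)$ and $Q(w+u)-Q(w)-Q(u)$ is bilinear.

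\begin{prop}\label{parallel}
Under the hypotheses of Main Result~\ref{mainA}, $D_\eta$ depends only on $p_\eta$.
\end{prop}

\begin{proof}
If $Y\neq0$ and (T) holds, this is immediate, as $V_\eta\neq V$. In the other cases we claim that $p_\eta=p_\zeta$ in Lemma~\ref{weak}. This suffices. Indeed, let $\eta,\eta'$ be affine members through $p\in X(\xi)$, let $u\in D_\eta$ be a curved direction, and let $w\in X_0\cap\eta'$. By the claim, a member containing $w+\K u$ contains $p$, so it is $[w,p]=\eta'$. Hence $D_\eta\subseteq D_{\eta'}$, and equality follows by symmetry.

If $Y=0$, the claim is Lemma~\ref{weak}. So let $|\K|\geq5$.

\emph{Step 1: $q$ has degree at most $2$ on every line.} Let $\ell$ be a curved line in $\eta$. Choose a curved line $\ell'$ meeting $\ell$, in a member $\zeta$ with $p_\zeta\not\sim p_\eta$. Let $\tilde q$ be the restriction of $q$ to the plane of $\ell$ and $\ell'$, taken modulo $V$. By Lemma~\ref{weak}, we can label each direction of this plane with a point of the ovoid in $\xi/V$, modulo which $\tilde q$ is affine on all lines of that direction. (If all these lines are straight, any label will do.)

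A map on a plane that is affine in two directions has the form $a+sb+tc+st\,e$ in suitable coordinates $s,t$, and a third direction forces $e=0$. But $\tilde q$ is not affine on both $\ell$ and $\ell'$ modulo any one point. So no label occurs three times, and there are at least three distinct labels. They are linearly independent, so $\tilde q$ has degree at most $2$ by Lemma~\ref{three}. On $\ell$ we have $q=a+sb+g(s)p_\eta$ for some function $g$. As $p_\eta\notin V$, it follows that $g$ has degree at most $2$.

\emph{Step 2: $q$ has degree at most $2$ on every plane.} By Step 1 and Lagrange interpolation, $q$ is given on a plane by a polynomial of degree at most $2$ in each of two coordinates. Let $q_0,\dots,q_4$ be its homogeneous parts. For each $u$, the function $\gamma\mapsto\sum_j\gamma^jq_j(u)$ has degree at most $2$. Since $|\K|\geq5$, we get $q_3(u)=q_4(u)=0$.

Hence the coefficient of $\gamma^2$ in $q(w+\gamma u)$ is the same for any two parallel lines. In the situation of Lemma~\ref{weak}, it is non-zero and lies in both $\K p_\eta$ and $\K p_\zeta$. This proves the claim.
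\end{proof}

For $p\in X(\xi)$, put $D_p=D_{[o,p]}$. The affine members through $p$ now correspond to the cosets of $D_p$.

\begin{prop}\label{quadratic}
We can choose $W$ so that $q$ is quadratic. Then:
\begin{itemize}
\item[$(i)$] $W$ is the union of the $D_p$, and $W=D_p\oplus D_{p'}$ whenever $p\not\sim p'$;
\item[$(ii)$] $q(D_p)\subseteq\K p$, so each non-zero value $q(w)$ is a point $p$ of $X(\xi)$, and $w\in D_p$;
\item[$(iii)$] the vertex of $[o,p]$ is $\{u\in D_p\mid q(u)=0\}$.
\end{itemize}
\end{prop}

\begin{proof}
Assertion $(i)$ follows from (H1) and Lemma~\ref{meet}$(ii)$. Three pairwise non-neighbouring points of $X(\xi)$ are independent, so $q$ has degree at most $2$ by Lemma~\ref{three}. Also $q(0)=0$. Replacing $W$ by the graph of the linear part of $q$ makes $q$ quadratic.

A map that is both quadratic and affine is zero, as $|\K|>2$. This gives $(ii)$. It also shows that a line $\K u$ is straight exactly when $q(u)=0$. In that case its points lie on the singular line $\langle o,u\rangle$, whose point in $Y$ is $u$. This gives $(iii)$.
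\end{proof}

\section{Coordinatisation}\label{coord}

\subsection{The algebra}

Fix $e_1\not\sim e_2$ in $X(\xi)$. Put $D_i=D_{e_i}$ and $\A=T_{e_1}(\xi)\cap T_{e_2}(\xi)$. Then $T_{e_i}(\xi)=\K e_i\oplus\A$ and $\xi=\K e_1\oplus\K e_2\oplus\A$. Write
\[q(x+y)=q(x)+q(y)+m(x,y)\qquad(x\in D_1,\ y\in D_2),\]
where $q(x)\in\K e_1$, $q(y)\in\K e_2$ and $m$ is bilinear.

\begin{lemma}\label{bijective}
The map $m$ takes its values in $\A$. If $q(x)\neq0$, then $m(x,\cdot)\colon D_2\to\A$ is bijective. If $q(y)\neq0$, then $m(\cdot,y)\colon D_1\to\A$ is bijective.
\end{lemma}

\begin{proof}
Fix $x\in D_1$ with $q(x)\neq0$. Suppose that $q(x+y)=0$ for some $y\in D_2$. For $\gamma\neq0,1$, we get $q(x+\gamma y)=(1-\gamma)(q(x)-\gamma q(y))$. This is a point of $X$ on the line $e_1e_2$ other than $e_2$, so it is $e_1$. Hence $x+\gamma y\in D_1$ and $y=0$, a contradiction.

For each $p\not\sim e_2$, the coset $x+D_2$ meets $D_p$ exactly once. So $q(x+y)$ spans $p$ for exactly one $y$. We now compute in $\xi/\K e_2$, and let $H$ be the image of $T_{e_2}(\xi)$. By (S), each point outside $H$ is spanned by $q(x)+m(x,y)$ for exactly one $y$.

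If $m(x,y)\in\K q(x)$, then $q(x)+m(x,\gamma y)$ spans $\K q(x)$ for some $\gamma\neq0$, and so $y=0$. Thus $m(x,\cdot)$ is injective, and its image $H'$ does not contain $q(x)$. The points spanned by the vectors $q(x)+m(x,y)$ are those of $\K q(x)\oplus H'$ outside $H'$. They include all points outside $H$, so $H'=H$.

We have shown that $m(x,\cdot)$ induces a bijection $D_2\to T_{e_2}(\xi)/\K e_2$. Such vectors $x$ span $D_1$, so all values of $m$ lie in $T_{e_2}(\xi)$. Interchanging the indices completes the proof.
\end{proof}

\begin{prop}\label{algebra}
The space $\A$ can be made into a quadratic alternative division algebra or an algebra $\CD(\B,0)$, and $D_1,D_2$ can be identified with $\A$, so that
\[q(x,y)=\Nm(x)e_1+\Nm(y)e_2+x\bar y\]
after rescaling $e_1,e_2$. The points of $X(\xi)$ are $p=q(1,a)$ with $a\in\A$, for which $D_p=\{(x,ax)\mid x\in\A\}$, and $p=q(b,1)$ with $b\in R$, for which $D_p=\{(by,y)\mid y\in\A\}$.
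\end{prop}

\begin{proof}
Rescale so that $e_1=q(x_0)$ and $e_2=q(y_0)$, with $x_0\in D_1$ and $y_0\in D_2$. Identify $D_1$ and $D_2$ with $\A$ by means of $m(\cdot,y_0)$ and $m(x_0,\cdot)$. Then $m$ becomes a multiplication on $\A$ with identity $1=m(x_0,y_0)$. In $\xi=\K\oplus\K\oplus\A$ we have $q(x,y)=(\Nm(x),\Nm'(y),xy)$, for quadratic forms with $\Nm(1)=\Nm'(1)=1$. Define $\Tr$ and $\bar x$ from $\Nm$.

Let $a\in\A$. The point $p=q(1,a)=(1,\Nm'(a),a)$ is not a neighbour of $e_2$. So $D_p$ is the graph of a linear map $\varphi\colon D_1\to D_2$, with $\varphi(1)=a$. From $q(D_p)\subseteq\K p$ we obtain
\[x\,\varphi(x)=\Nm(x)a,\qquad\Nm'(\varphi(x))=\Nm(x)\Nm'(a).\]
Replacing $x$ by $x+1$ in the first equation gives $\varphi(x)+xa=\Tr(x)a$. So $\varphi(x)=\bar xa$ and $x(\bar xa)=\Nm(x)a$. For $a=1$, the second equation reads $\Nm'(\bar x)=\Nm(x)=\Nm(\bar x)$, so $\Nm'=\Nm$. Symmetrically, $D_{q(a,1)}=\{(a\bar y,y)\mid y\in\A\}$ and $(a\bar y)y=\Nm(y)a$. This proves \eqref{alt}.

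If $p\not\sim e_2$, then $D_p$ contains a vector $(1,a)$, so $p=q(1,a)$. Likewise each $p\not\sim e_1$ is some $q(b,1)$, and this is a neighbour of $e_2$ exactly when $b\in R$. Replacing the coordinate $y$ by $\bar y$ gives the stated formulas.

Let $r\in R$. By Proposition~\ref{quadratic}$(iii)$, adding $(r,0)$ to the point $o+(a,0)+\Nm(a)e_1$ gives a point of $X_0$. So $\Nm(a+r)=\Nm(a)$. Every pair $(r,s)$ lies in some $D_p$, so $s\in\A r$ or $r\in\A s$. Hence $R=0$ or Lemma~\ref{dual} applies.
\end{proof}

\subsection{Proof of Main Result~\ref{mainA}}

Identify $E$ with $\K^3\oplus\A^3$ by $\alpha e_1+\beta e_2+\gamma o+(x,y)+s\mapsto(\alpha,\beta,\gamma;y,\bar x,s)$, where $(x,y)\in W$ and $s\in\A$. We show that $(X,\Xi)=\cV_2(\K,\A)$.

\emph{The points.} The set $X_0$ consists of the points $\rho(x,y,1)$. By (H1) and Lemma~\ref{meet}, the other points of $X$ are the $p+u$ with $p\in X(\xi)$ and $u\in V_{[o,p]}$. Explicitly, they are
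\[q(1,a)+(r,ar)=\rho(1,a,\bar r)\quad\text{and}\quad q(b,1)+(br,r)=\rho(b,1,\bar r)\qquad(a\in\A,\ b,r\in R).\]
So $X$ is the point set of $\cV_2(\K,\A)$.

\emph{The affine members.} An affine member $\eta$ is spanned by $X_0\cap\eta$: this set spans $\eta$ modulo $p_\eta$, and a curved line has $p_\eta$ in its span. The sets $X_0\cap\eta$ are the cosets $y=ax+c$ and $x=by+c$, with $b\in R$. They are the images of the parts $z=1$ of the lines $L$ of the first two kinds. By \eqref{line} and $|\K|>2$, such an image spans $\langle\rho(L)\rangle$. So these lines give exactly the affine members.

\emph{The other members.} A non-affine member meets $[o,e_1]$ and $[o,e_2]$ in points $P=\rho(1,0,a)\sim e_1$ and $P'=\rho(0,1,b)\sim e_2$, with $a,b\in R$. Conversely, for all such $a,b$, the member $\eta=[P,P']$ is non-affine by Lemma~\ref{meet}$(i)$. Let $L$ be the line $z=ax+by$ and put $Q(y)=\rho(1,y,a+by)\in X$. By \eqref{line},
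\[Q(\gamma y)-\gamma Q(y)=(1-\gamma)(P-\gamma\Nm(y)P').\]
For $\gamma\neq0,1$ and $y\notin R$, this is a third point of the line $PP'$. So $Q(y)\in\eta$ by (Q), and $\lambda(\bar y)\in\eta$. Such $y$ span $\A$, whence $\rho(L)\subseteq X(\eta)$. Each member through $o$ contains a point of $\rho(L)$, by the list of points above. It meets $\eta$ in only one point, by (I), as $V_\eta=V$. These members cover $X$, so $X(\eta)=\rho(L)$.

\emph{The parameters.} Up to a permutation of coordinates, each member is $\K P+\K P'+\lambda(\A)$ as in \eqref{line}. A point $\alpha P+\beta P'+\lambda(s)$ of $X$ satisfies $\alpha\beta=\Nm(s)$ and $(\alpha,\beta)\neq(0,0)$. Indeed, $\alpha,\beta,s$ are three of its coordinates, and the points of $\lambda(R)$ have their first three coordinates zero. Conversely, every such solution lies in $\rho(L)$, where $L$ is the corresponding line. So each tube is a quadric with its vertex $\lambda(R)$ removed, and $d=\dim_\K\A/R$.

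If $R=0$ we obtain case $(i)$. Otherwise $\A=\CD(\B,0)$ and $\dim_\K R=d$, and with Lemma~\ref{vertices} we obtain case $(ii)$. In both cases $\dim F=3\dim_\K\A+2$, and Fact~\ref{hurwitz} gives the possible values of $d$.\qed

\section{The case $|\K|\in\{3,4\}$}\label{small}

Put $k=|\K|\in\{3,4\}$. The three propositions of this section prove Main Result~\ref{mainB}.

\subsection{Counterexamples}

Let $\B$ be the extension of $\K$ of degree $d\in\{1,2\}$, so that $\bar c=c^k$. (The case $\B=\K$ already gives a counterexample.) Let $H$ be the $\K$-space of Hermitian $3\times3$ matrices over $\B$, and $Z$ the space of $\B$-linear forms on $\B^3$. Write $x^*$ for the conjugate transpose of a column $x$. In $E=H\oplus Z$, define
\[X=\{(xx^*,y)\mid x\in\B^3\setminus\{0\},\ y\in Z,\ y(x)=f(x)\},\qquad f(x)=x_1^2x_2^2x_3^{k-2}.\]
Since $f(cx)=c^2\bar cf(x)$, the condition $y(x)=f(x)$ depends only on the point spanned by $(xx^*,y)$.

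For a $2$-dimensional subspace $L$ of $\B^3$, let $H_L$ consist of the matrices in $H$ with columns in $L$. The points $xx^*$, $x\in L\setminus\{0\}$, form a conic or an elliptic quadric spanning $H_L$. Call a $\K$-linear map $\sigma$ from $H_L$ to the dual of $L$ \emph{admissible} if $\sigma(xx^*)(x)=f(x)$ for all $x\in L$. Let $\Xi$ consist of the subspaces
\[\xi(L,\sigma)=\{(M,y)\mid M\in H_L,\ y|_L=\sigma(M)\},\qquad\sigma\text{ admissible}.\]
Each meets $X$ in a $(d,d-1)$-tube, whose vertex is the annihilator of $L$ in $Z$.

\begin{prop}\label{counter}
The pair $(X,\Xi)$ is a Hjelmslevean Veronese set satisfying neither $(i)$ nor $(ii)$ of Main Result~\ref{mainA}.
\end{prop}

\begin{proof}
\emph{The admissible maps.} Take coordinates $(s,t)$ on $L$. A $\K$-linear map $\sigma$ is given by $\sigma(xx^*)=(g,h)$, where $g,h$ are arbitrary $\B$-linear combinations of $s\bar s,s\bar t,t\bar s,t\bar t$. It is admissible when $sg+th=f|_L$. Each monomial of the form $f|_L$, of degree $k+2$, is divisible by $s^k$ or $t^k$. For $k=3$ this is clear. For $k=4$ the form is a square, so $s^3t^3$ does not occur. Hence admissible maps exist.

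Two of them differ by a solution of $sg+th=0$. The left side is a form of degree $3$ (if $d=1$) or $k+2$ (if $d=2$) with $k^d+1$ projective zeros, so its coefficients vanish. The solutions are therefore
\begin{equation}\label{difference}
(g,h)=(\alpha\bar s+\beta\bar t)\,(t,-s),\qquad\alpha,\beta\in\B.
\end{equation}

\emph{Axiom (H1).} Take distinct points $(xx^*,y)$ and $(x'x'^*,y')$ of $X$. If $x,x'$ are independent, use them as a basis of $L$ and pick an admissible $\sigma$. Then $y|_L-\sigma(xx^*)$ vanishes at $x$, so it has the form $(0,-\alpha)$. Likewise $y'|_L-\sigma(x'x'^*)=(\beta,0)$. Adding \eqref{difference} to $\sigma$ gives a member through both points. Otherwise we may take $x=x'$ and $L=\ker(y-y')$, which contains $x$, and adjust $\alpha$ alone.

\emph{Axiom (H2$^*$).} If $L\cap L'=\B x$, then $H_L\cap H_{L'}=\K xx^*$. The forms $\sigma(xx^*)$ and $\sigma'(xx^*)$ agree at $x$, so they have a unique common extension to $\B^3$. Thus $\xi(L,\sigma)\cap\xi(L',\sigma')$ is one point of $X$. If $L=L'$ and $\sigma\neq\sigma'$, view $H_L$ as the Hermitian $2\times2$ matrices. By \eqref{difference}, the kernel of $\sigma-\sigma'$ consists of those annihilating the column $(\alpha,\beta)$, so it is a single point $xx^*$. The two members then meet in one generator together with their vertex.

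\emph{Inequivalence.} The vertices span $Z$, so $X$ spans $E$. There are several vertices, and $U=0$. So we must exclude that $(X,\Xi)$ is equivalent to some $\cV_2(\K,\CD(\B',0))$. In that model the vertices span $R^3$. Reducing coordinates modulo $R$ shows that every point of the model is congruent modulo $R^3$ to one of its points in the complement $\K^3\oplus\B'^3$.

The corresponding complement of $Z$ would be the graph of a $\K$-linear map $\tau\colon H\to Z$ with $\tau(xx^*)(x)=f(x)$ for all $x$. Take $x=(s,t,1)$ with $s,t\in\K$. Then $s^2t^2$ would agree on $\K^2$ with a polynomial of degree at most $3$. This is impossible: reducing exponents below $k$ does not raise the degree, and reduced polynomials are determined by their values.
\end{proof}

\begin{rem}
The gap in \cite{DV} is in Lemma 8.12. There the intersection with $Y$ of the span of the tangent spaces at $x$ is computed for tubes with one fixed vertex. The result is then inferred for all vertices together, but intersection does not distribute over spans. That lemma is used in \cite[Lemma 8.13]{DV} to construct the complement which the examples above lack.
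\end{rem}

\subsection{What remains true}

\begin{prop}
Over a finite field, $\cV_2(\K,\CD(\B,0))$ and the cones over it satisfy \emph{(T)}.
\end{prop}

\begin{proof}
Here $\B$ is commutative, so $\A=\CD(\B,0)$ is associative. View $\rho(x)$ as the Hermitian matrix $xx^*$. The maps $M\mapsto gMg^*$, $g\in\mathsf{GL}_3(\A)$, preserve $\cV_2(\K,\A)$ and are transitive on its points. So it suffices to consider $o=\rho(0,0,1)$. In the coordinates of Section~\ref{coord}, a member through $o$ has tangent space $\K o+D$ and vertex $D\cap(R\oplus R)$. Here $D$ is given by $y=ax$, or by $x=by$ with $b\in R$. Since $RR=0$, two such subspaces $D$ either give the same vertex or are complementary in $\A\oplus\A$. This is (T), and it passes to cones.
\end{proof}

\begin{prop}
If there are several vertices, all assertions of Main Result~\ref{mainA} other than the projective equivalence in $(ii)$ hold without \emph{(T)}.
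\end{prop}

\begin{proof}
Every ovoid over $\F_3$ or $\F_4$ is a conic or an elliptic quadric in $3$-space; see \cite[Section 1.4]{De} and \cite[Chapter 16]{Hi}. So $d\leq2$, and each base has $k^d+1$ points. Sections~\ref{basic} and~\ref{projection} do not use (T). With their notation and $U=0$, we must show that $\dim_\K V_\eta=d$ for all $\eta$ and that $\dim_\K E=6d+3$.

Let $\eta$ be affine and $p=p_\eta$. Some affine $\zeta$ with $p_\zeta\not\sim p$ has $V_\zeta\neq0$. Otherwise, fix one such $\zeta$ and a point $x\in X_0\setminus\zeta$. There are at least $k^{d+1}$ members $[x,p']$ with $p'\in X(\xi)$ and $p'\not\sim p$. By (I) they would meet the ovoid $X(\zeta)$ in distinct points, which is impossible.

So $p_\zeta$ has a neighbour $z\notin\xi$. By intersection with $\eta$, the non-affine members through $z$ correspond bijectively to the points of $p+V_\eta$. By intersection with $\xi$, they correspond bijectively to the $k^d$ generators of $\xi$ other than that of $p_\zeta$. In both cases the inverse is given by joining to $z$. Hence $\dim_\K V_\eta=d$, and interchanging $\xi$ and $\eta$ gives $\dim_\K V=d$.

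By Lemma~\ref{meet}, the affine members through $p$ correspond to the points of $X_0\cap\zeta$. So they partition $X_0$ into $k^{2d}$ sets of size $k^{2d}$. Thus $\dim_\K W=4d$ and $\dim_\K E=1+4d+(2d+2)$.
\end{proof}

\appendix

\section{Two lemmas on affine spaces}

\begin{lemma}\label{affine}
Let $S$ be a non-empty point set in a projective space over $\K$, $|\K|>2$. Suppose that every secant, that is, every line with two points in $S$, has exactly one point outside $S$. Then $S$ is the complement of a hyperplane in its span.
\end{lemma}

\begin{proof}
Fix $o\in S$, and let $H$ be the set of missing points of the secants through $o$. It suffices to show that $H$ is a subspace. The line $\ell$ through distinct $u,w\in H$ is not a secant, so it has a third point $m\notin S$. We work in the plane $\langle o,\ell\rangle$. Each line through $m$ other than $\ell$ and $mo$ meets $ou$ and $ow$ in two points of $S$. So all points off $\ell\cup mo$ lie in $S$. Then each line through $u$ other than $\ell$ is a secant, so all points off $\ell$ lie in $S$. Hence each line through $o$ is a secant whose missing point is on $\ell$, and $\ell\subseteq H$.
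\end{proof}

\begin{lemma}\label{three}
Let $q\colon W\to W'$ be a map between vector spaces. Let $D_1,D_2,D_3$ be pairwise complementary subspaces of $W$, and let $p_1,p_2,p_3\in W'$ be linearly independent. If, for each $i$, the map $q$ is affine modulo $p_i$ on every coset of $D_i$, then $q$ has degree at most $2$.
\end{lemma}

\begin{proof}
Write $W'=\K p_1\oplus\K p_2\oplus\K p_3\oplus W''$. Each of the four components of $q$ is affine on the cosets of two of the subspaces, say $D_i$ and $D_j$. On $W=D_i\oplus D_j$ it is therefore the sum of an affine map and a bilinear map on $D_i\times D_j$.
\end{proof}

\end{document}
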